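\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\K}{\mathscr{K}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\f}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Submonoids of finitely presented cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Higman's embedding theorem for right cancellative monoids and for
cancellative monoids: a finitely generated, recursively presented monoid in
either class embeds in a finitely presented monoid of the same class. The
proof rests on an HNN extension which preserves cancellation and has a
category in place of an associated subgroup. We go on to show that, in
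contrast with groups, neither class has a universal finitely presented
member. As an application, we determine the finitely generated monoids which
embed in the right units of a finitely presented special inverse monoid.
\end{abstract}

\section*{Introduction}

Higman \cite{higman} proved that a finitely generated group embeds in a
finitely presented group if and only if it has a recursively enumerable set of
defining relations. The corresponding theorem for semigroups is due to Murskii
\cite{murskii}, and that for inverse semigroups to Belyaev \cite{belyaev}. The
problem for other classes of algebras is discussed in \cite{belegradek} and
\cite{ks}.

We consider the problem for right cancellative monoids and for cancellative
monoids. Higman's theorem deals with those which embed in groups, but, as
Malcev \cite{malcev} showed, even a two-sided cancellative monoid need not do
so. Murskii's theorem applies to all of them, but says nothing about
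cancellation in the larger monoid. The one-sided question arises in the work
of Dolinka and Gray \cite{dg1,dg2}. They show that a monoid which is finitely
presented as a right cancellative monoid is the monoid of right units of a
finitely presented special inverse monoid, and the description of the
submonoids of such monoids is left open. As far as we know, neither the
one-sided nor the two-sided question has been answered before. We answer both
positively, and in the stronger of the two possible senses: the larger monoid
is finitely presented as a monoid, so that cancellation is not needed to
derive its relations.

Our starting point is the proof by Fountain and Kambites \cite{fk} that graph
products preserve right cancellation. They split an element into a final
complement and a final component, and show that multiplication on the right by
an element of a vertex monoid alters only the latter. In
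Section~\ref{hnn} we obtain a similar splitting in an HNN extension whose
stable letters are indexed by the objects of a category, and deduce that such
extensions preserve cancellation. In Section~\ref{finite} we use them to make
all products of two non-units equivalent, under multiplication by units, to a
single product. This moves the infinitely many defining relations into the
group of units, where Higman's theorem can be applied, and leads to the
embedding theorem.

Higman deduced from his theorem that there is a finitely presented group
containing a copy of every finitely presented group. In
Section~\ref{universal} we show that the analogous statement is false for both
of our classes. In the final section we use inverse hulls to return to the
right units of inverse monoids.

Background on semigroups and inverse monoids may be found in
\cite{cp61,lawson}, and on group presentations in \cite{ls}.

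\section{HNN extensions} \label{hnn}

All acts are right acts, all categories are small, and arrows are composed
from left to right. We write $U(i,j)$ for the set of arrows of a category $U$
with source $i$ and target $j$, and regard a monoid as a category with one
object.

If $xy=1$ in a right cancellative monoid, then $yxy=y$ and so $yx=1$. Hence,
in such a monoid, a product is a unit only if each of its factors is a unit.
We use this fact throughout.

We say that a category $U$ is \textit{linear} if it satisfies the following
conditions:
\begin{itemize}
\item[(L1)] there is a bound on the lengths of composable sequences of
non-invertible arrows;
\item[(L2)] if $u$ and $u'$ have the same target, then $u=vu'$ or $u'=vu$ for
some arrow $v$;
\item[(L3)] if $u$ and $u'$ have the same source, then $u=u'v$ or $u'=uv$ for
some arrow $v$.
\end{itemize}
The opposite of a linear category is linear. Any group is linear, and so is
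any disjoint union of copies of a fixed finite chain. A functor $\f$ from $U$
to a monoid $M$ is \textit{proper} if it is injective on each set $U(i,j)$ and
takes non-invertible arrows to non-units.

Given functors $\f,\psi:U\to M$, the \textit{HNN extension} $M(\f,\psi)$ is
the monoid obtained from $M$ by adjoining a \textit{stable letter} $t_i$ and a
two-sided inverse $t_i^{-1}$ for each object $i$ of $U$, and imposing the
relations
\begin{equation} \label{eq:hnn}
\f(u)\,t_j = t_i\,\psi(u) \qquad (u\in U(i,j)).
\end{equation}
When $M$ and $U$ are groups, this is the construction of Higman, Neumann and
Neumann \cite{hnn}. Versions for semigroups, and for groupoids and inverse
semigroups, have been studied by Howie \cite{howie} and Gilbert \cite{gilbert}
respectively. What matters for us is that a non-invertible arrow may have
different stable letters at its two ends.

We study $M(\f,\psi)$ through its acts. Call an $M$-act $\Omega$
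\textit{cancellative} if every element of $M$ acts on it injectively. Let
$\Omega_\f$ denote the set $\Omega\times\Ob U$, with $U$ acting by
$$ (\omega,i)u = (\omega\f(u),j) \qquad (u\in U(i,j)).$$
A point $y=(\omega,h)$ of $\Omega_\f$ is \textit{primitive} if it is not of
the form $y'u$ with $u$ non-invertible. In this case we call the set
$$ yU=\{ yu : u \text{ has source } h\}$$
a $\f$-\textit{cone}. The \textit{stabiliser} $S_y$ is the group of invertible
arrows $s\in U(h,h)$ with $ys=y$.

\begin{lem} \label{cones}
Let $U$ be linear, let $\f:U\to M$ be a functor and let $\Omega$ be a
cancellative $M$-act. Then
\begin{enumerate}
\item[(1)] the $\f$-cones partition $\Omega_\f$;
\item[(2)] if $y=(\omega,h)$ is primitive and $u,u'\in U(h,j)$, then $yu=yu'$
if and only if $u'=su$ for some $s\in S_y$.
\end{enumerate}
\end{lem}
\begin{proof}
By (L1), every point lies in some cone. Suppose that $y$ and $y'$ are
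primitive and that $yu=y'u'$. Then $u$ and $u'$ have the same target, so by
(L2) and symmetry we may assume that $u=vu'$. Thus $(yv)u'=y'u'$, and since
$\f(u')$ acts injectively, $yv=y'$. As $y'$ is primitive, $v$ is invertible,
whence $yU=y'U$. This proves (1). If $y=y'$, then $v\in S_y$, which gives one
implication in (2). The other is clear.
\end{proof}

Now let $M$ be right cancellative. For a subgroup $S$ of its group of units,
the set
$$ S\backslash M=\{Sm:m\in M\}$$
is an $M$-act, with $(Sm)c=Smc$. We call an act of this form a \textit{block},
and the element $S=S1$ its \textit{base point}. Every block is cancellative.
Indeed, if $Smc=Sm'c$, then $mc=sm'c$ for some $s\in S$, and so $m=sm'$.

\begin{lem} \label{base}
Let $M$ be right cancellative, let $\psi:U\to M$ be proper, and let $S$ be a
group of invertible arrows in $U(h,h)$. If $o$ is the base point of the block
$\Omega=\psi(S)\backslash M$, then $(o,h)$ is a primitive point of
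$\Omega_\psi$ with stabiliser $S$.
\end{lem}
\begin{proof}
If $(o,h)=(\psi(S)m,i)u$, then $m\psi(u)\in\psi(S)$. Hence $\psi(u)$ is a
unit, and so $u$ is invertible. An invertible arrow $s\in U(h,h)$ fixes
$(o,h)$ if and only if $\psi(s)\in\psi(S)$. Since $\psi$ is injective on
$U(h,h)$, this is equivalent to $s\in S$.
\end{proof}

The next proposition takes the place of a normal form theorem. In its proof we
build an act in stages, a method familiar from the theory of semigroup
amalgams (see \cite{hall}).

\begin{prop} \label{blocks}
Let $M$ be right cancellative, let $U$ be linear, and let $\f,\psi:U\to M$ be
proper. Then the natural map from $M$ to $P=M(\f,\psi)$ is injective, and, as
an $M$-act under right multiplication, $P$ is a disjoint union of blocks.
\end{prop}
\begin{proof}
Let $\Omega$ be an $M$-act and let $\tau:\Omega_\f\to\Omega_\psi$ be a
bijection which preserves second coordinates and commutes with the action of
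$U$. Then the rule
$$ \tau(\omega,i)=(\omega t_i,i)$$
defines permutations $t_i$ of $\Omega$ which satisfy \eqref{eq:hnn}, and so
makes $\Omega$ into a $P$-act. We construct such a pair $(\Omega,\tau)$, with
$\Omega$ a disjoint union of blocks, and then show that $\Omega$ is isomorphic
to $P$.

Begin with the single block $\Omega_0=M$, whose base point we denote by $e$,
and with $\tau$ nowhere defined. Suppose that we have a disjoint union of
blocks $\Omega_n$, and that $\tau$ matches some of its $\f$-cones bijectively
with some of its $\psi$-cones. For each unmatched $\f$-cone of $\Omega_n$,
choose a primitive point $y=(\omega,h)$ generating it, put $S=S_y$, and adjoin
a new block $\psi(S)\backslash M$ with base point $o$. By Lemmas~\ref{cones}
and~\ref{base}, the rule
$$ \tau(\omega\f(u),j)=(o\psi(u),j) \qquad (u\in U(h,j))$$
is a well defined bijection from the given $\f$-cone onto a $\psi$-cone of the
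new block, and it commutes with the action of $U$. Likewise, for each
unmatched $\psi$-cone of $\Omega_n$, generated by a primitive point
$(\omega,h)$ with stabiliser $S$, adjoin a new block $\f(S)\backslash M$ with
base point $o$, and put
$$ \tau(o\f(u),j)=(\omega\psi(u),j) \qquad (u\in U(h,j)).$$
Let $\Omega_{n+1}$ be the resulting act. Adjoining blocks does not alter the
cones of the blocks already present, and every cone of $\Omega_n$ is now
matched. Hence, by Lemma~\ref{cones}(1), on $\Omega=\bigcup_n\Omega_n$ we
obtain a bijection $\tau$ of the required kind. Thus $\Omega$ is a $P$-act.
The base point of each new block is $\omega t_h$ or $\omega t_h^{-1}$ for some
$\omega$ in an earlier block, and so $\Omega=eP$.

Next we define a map $f:\Omega\to P$, block by block, so that it commutes with
the action of $M$. On $\Omega_0$ it is the natural map. On a block
$\psi(S)\backslash M$ adjoined for the $\f$-cone of $(\omega,h)$, put
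$$ f(\psi(S)m)=f(\omega)\,t_h\,m.$$
This is well defined, since for $s\in S$ we have
$$ f(\omega)t_h\psi(s)=f(\omega)\f(s)t_h=f(\omega\f(s))t_h=f(\omega)t_h.$$
Moreover, for $u\in U(h,j)$,
$$ f(\omega\f(u))\,t_j=f(\omega)\f(u)t_j=f(\omega)t_h\psi(u)=f(o\psi(u)).$$
On a block $\f(S)\backslash M$ adjoined for the $\psi$-cone of $(\omega,h)$,
put
$$ f(\f(S)m)=f(\omega)\,t_h^{-1}m.$$
The same calculations, using $\psi(u)t_j^{-1}=t_h^{-1}\f(u)$, show that this
is well defined and that $f(o\f(u))t_j=f(\omega\psi(u))$.

Every $\f$-cone is matched in one of these two ways. Therefore $f$ commutes
with each $t_j$, and hence with the action of $P$. As $f(e)=1$, we have
$f(ep)=p$ for all $p\in P$, so that $p\mapsto ep$ is an isomorphism of
$P$-acts from $P$ onto $\Omega$. Finally, $em=m$ in $\Omega_0$ for all
$m\in M$, and so $M$ embeds in $P$.
\end{proof}

From now on we regard $M$ as a submonoid of $P$. Fix a decomposition of $P$ as
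in the proposition. Borrowing the terminology of \cite{fk}, we call the block
containing an element $p$ its \textit{final complement}, and the position $Sm$
of $p$ in that block its \textit{final component}. Together these determine
$p$. For $c\in M$, the element $pc$ has the same final complement as $p$, and
has final component $Smc$. This is the analogue of \cite[Lemma~1.4]{fk}, and
we use it in the same way.

\begin{thm} \label{cancellative}
Let $U$ be a linear category and let $\f,\psi:U\to M$ be proper functors. If
$M$ is right cancellative, then so is $P=M(\f,\psi)$, and every non-unit of
$M$ is a non-unit of $P$. If $M$ is cancellative, then so is $P$.
\end{thm}
\begin{proof}
The monoid $P$ is generated by $M$ and some units, so for right cancellation
we need only consider an equation $pc=qc$ with $p,q\in P$ and $c\in M$. Such
an equation shows that $p$ and $q$ have the same final complement. Their final
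components $Sm$ and $Sm'$ satisfy $Smc=Sm'c$, and are equal because blocks are
cancellative. Hence $p=q$.

Send the stable letters, their inverses and the units of $M$ to $1$, and the
non-units of $M$ to $0$. Since $\f(u)$ is a unit exactly when $\psi(u)$ is,
this respects \eqref{eq:hnn}, and defines a homomorphism from $P$ to the
multiplicative monoid $\{0,1\}$. Thus non-units of $M$ are non-units of $P$.

Finally, the opposite of $P$ is the HNN extension of the opposite of $M$ over
the opposite of $U$, with the roles of $\f$ and $\psi$ interchanged. If $M$ is
cancellative, the first part applies to this extension and shows that $P$ is
left cancellative.
\end{proof}

\section{Finite presentations} \label{finite}

For the rest of the paper, $\K$ denotes either the class of right cancellative
monoids or the class of cancellative monoids. Results for left cancellative
monoids follow by duality. We need the following special case of
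\cite[Theorem~1.5]{fk}: a free product of monoids in $\K$ is again in $\K$.
Each factor is a retract of the free product, and so its non-units remain
non-units there.

\subsection{Recursive presentations}

A monoid presentation $\langle A\mid R\rangle$ is \textit{recursive} if $A$ is
a recursive set, possibly infinite, and $R$ is recursively enumerable. The set
of pairs of words over $A$ which represent the same element is then
recursively enumerable. Conversely, if this set of pairs is recursively
enumerable, it can be taken as a set of defining relations. In particular, a
finitely generated submonoid of a recursively presented monoid is recursively
presented.

Suppose that $\langle A\mid R\rangle$ is a recursive presentation of a monoid
$C$ in $\K$. We say that it has \textit{recognisable units} if the set $A_0$
of letters which represent units is recursive. This is automatic when $A$ is
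finite. A word represents a unit if and only if all its letters lie in $A_0$.
Hence, if units are recognisable, we can decide whether a given word
represents a unit, and the group of units of $C$ is recursively presented on
$A_0$.

We use Higman's theorem in the following form. It is obtained by combining the
main theorem of \cite{higman} with the explicit embedding of a countable group
in a two-generator group given in \cite{hnn} (see also
\cite[Chapter~IV]{ls}).

\begin{thm} \label{higman}
A group with a recursive presentation embeds in a finitely presented group, in
such a way that words for the images of the generators can be computed.
\end{thm}

For a group $G$, we write $\langle G,z\mid R\rangle$ for the quotient of the
free product of $G$ and $\{z\}^*$ by the relations $R$. This monoid is
finitely presented if $G$ is finitely presented and $R$ is finite. If $z$
occurs on both sides of every relation in $R$, then sending $z$ to $0$ gives a
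homomorphism onto $G$ with a zero adjoined. In that case $G$ embeds in
$\langle G,z\mid R\rangle$ as its group of units.

\subsection{The embedding theorem}

There are three steps. The first reduces the multiplication of non-units to a
single relation.

\begin{prop} \label{step1}
Let $C\in\K$ have a recursive presentation with recognisable units, and let
$z$ be a non-unit of $C$. Then $C$ embeds in a monoid $N_1\in\K$, with group
of units $G_1$, such that
\begin{enumerate}
\item[(1)] $N_1$ has a recursive presentation with recognisable units;
\item[(2)] $z\notin G_1$, and every non-unit of $C$ lies in $G_1zG_1$;
\item[(3)] for some $a,b\in G_1$, the monoid $N_1$ has the presentation
$$ \langle G_1,z \mid z^2=azb,\ \ zh=kz\ \ ((k,h)\in\Sigma)\rangle,$$
where $\Sigma=\{(k,h)\in G_1\times G_1 : kz=zh \text{ in } N_1\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Lambda$ be the recursive set of pairs $(c,d)$ of words which represent
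non-units of $C$. Let $U$ be the disjoint union of copies of the chain
$0\to1\to2$, one for each $\lambda\in\Lambda$. On the copy indexed by
$\lambda=(c,d)$, let $\f$ take the arrows $0\to1$ and $1\to2$ to $c$ and $d$
respectively, and let $\psi$ take both of them to $z$. Each set $U(i,j)$ has
at most one element, and $c$, $d$, $cd$, $z$ and $z^2$ are non-units, so both
functors are proper.

Put $N_1=C(\f,\psi)$. By Proposition~\ref{blocks} and
Theorem~\ref{cancellative}, $N_1$ belongs to $\K$ and contains $C$, and the
non-units of $C$ are non-units of $N_1$. Denote the three stable letters
belonging to $\lambda=(c,d)$ by $\alpha_\lambda,\beta_\lambda,\gamma_\lambda$.
The relations \eqref{eq:hnn} are then equivalent to
\begin{equation} \label{eq:triangle}
c=\alpha_\lambda z\beta_\lambda^{-1},\qquad
d=\beta_\lambda z\gamma_\lambda^{-1} \qquad (\lambda=(c,d)\in\Lambda).
\end{equation}
This gives (1) and (2). It also shows that $G_1$ is generated by the stable
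letters and the units of $C$. Since $z^2$ is a non-unit of $C$, we may choose
$a,b\in G_1$ with $z^2=azb$.

Let $Q$ be the monoid with the presentation in (3). Its relations hold in
$N_1$, which is generated by $G_1$ and $z$, so there is a natural surjective
homomorphism from $Q$ to $N_1$. We construct a left inverse for it.

Suppose that $gzg'=g_1zg_1'$ in $N_1$, where $g,g',g_1,g_1'\in G_1$. Then
$(g_1^{-1}g,\,g_1'g'^{-1})\in\Sigma$, and so the same equation holds in $Q$.
We may therefore define $f:C\to Q$ by letting $f$ fix the units of $C$ and,
for a non-unit $c$, putting $f(c)=gzg'$, where $c=gzg'$ is any such expression
for $c$ in $N_1$. Clearly $f(cd)=f(c)f(d)$ if either $c$ or $d$ is a unit. If
neither is, choose $\lambda\in\Lambda$ representing $(c,d)$. By
\eqref{eq:triangle}, in $Q$ we have
$$ f(c)f(d)=\alpha_\lambda z\beta_\lambda^{-1}\beta_\lambda z
\gamma_\lambda^{-1}=\alpha_\lambda z^2\gamma_\lambda^{-1}
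=(\alpha_\lambda a)\,z\,(b\gamma_\lambda^{-1}).$$
The same calculation in $N_1$ shows that the last product is an expression for
$cd$. Hence $f(c)f(d)=f(cd)$, and $f$ is a homomorphism.

Now send each stable letter to the corresponding element of $G_1$ in $Q$. The
relations \eqref{eq:triangle} are respected, by the definition of $f$, and so
$f$ extends to a homomorphism from $N_1$ to $Q$. The composite
$Q\to N_1\to Q$ fixes $z$ and a generating set of $G_1$, so it is the
identity. Thus $Q$ is isomorphic to $N_1$, proving (3).
\end{proof}

The set $\Sigma$ is a subgroup of $G_1\times G_1$, but we have no reason to
expect it to be finitely generated. In the second step we replace it by a
larger subgroup which is.

\begin{prop} \label{step2}
The monoid $N_1$ of Proposition~\ref{step1} embeds in a monoid $N_2\in\K$ with
a presentation
$$ \langle G_2,z\mid z^2=azb,\ \ zh_r=k_rz\ \ (1\leq r\leq m)\rangle,$$
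where $G_2$ is a recursively presented group. The embedding fixes $z$.
\end{prop}
\begin{proof}
Let $K$ and $H$ be the projections of $\Sigma$ on the first and second
coordinates. By right cancellation, $k$ is determined by $kz$. Hence $\Sigma$
determines a surjective homomorphism $\theta:H\to K$ with
$$ zh=\theta(h)z \qquad (h\in H).$$
If $N_1$ is cancellative, then $\theta$ is an isomorphism.

Define a category $V$ with objects $0$ and $1$ by
$$ V(0,0)=K,\qquad V(1,1)=H,\qquad V(0,1)=Kz=zH,\qquad V(1,0)=\emptyset,$$
composition being multiplication in $N_1$. The non-invertible arrows are those
in $V(0,1)$, and no two of these are composable. Any two arrows in $V(0,1)$
differ by an element of $K$ on the left, and also by an element of $H$ on the
right. All the remaining arrows are invertible. It follows that $V$ is linear.
The inclusion $\f:V\to N_1$ is a proper functor.

By Theorem~\ref{higman}, we may regard $G_1$ as a subgroup of a finitely
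presented group $L_0$. We now choose a finitely presented group $L$, an
endomorphism $\pi$ of $L$, and injective homomorphisms $\psi_0:K\to L$ and
$\psi_1:H\to L$ such that
\begin{equation} \label{eq:intertwine}
\pi(\psi_1(h))=\psi_0(\theta(h)) \qquad (h\in H).
\end{equation}
If $\K$ is the class of cancellative monoids, we take
$$ L=L_0,\qquad \pi=\mathrm{id},\qquad \psi_0(k)=\theta^{-1}(k),\qquad
\psi_1(h)=h.$$
If $\K$ is the class of right cancellative monoids, we take
$$ L=L_0\times L_0,\qquad \pi(g,g')=(1,g'),\qquad \psi_0(k)=(1,k),\qquad
\psi_1(h)=(h,\theta(h)).$$
Let
$$ B=\langle L,y\mid yl=\pi(l)y\ \ (l\in L)\rangle.$$
This is a semidirect product: its elements are uniquely of the form $ly^n$
with $l\in L$ and $n\geq0$, and
$$ (ly^n)(l'y^{n'})=l\pi^n(l')y^{n+n'}.$$
Hence $B$ is right cancellative, and is cancellative when $\pi=\mathrm{id}$.
In either case $B\in\K$.

Define $\psi:V\to B$ to be $\psi_0$ on $K$ and $\psi_1$ on $H$, and put
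$\psi(kz)=\psi_0(k)y$ for $k\in K$. By \eqref{eq:intertwine},
$$ \psi(kz)\psi(h)=\psi_0(k)\psi_0(\theta(h))y=\psi(k\theta(h)z)=\psi(kzh),$$
so $\psi$ is a functor, and it is clearly proper.

We regard $\f$ and $\psi$ as proper functors into the free product of $N_1$
and $B$, and let $N_2$ be the corresponding HNN extension. By the results of
Section~\ref{hnn}, $N_2$ belongs to $\K$ and contains $N_1$. The relations
\eqref{eq:hnn} are equivalent to
\begin{equation} \label{eq:groups}
kt_0=t_0\psi_0(k)\quad(k\in K),\qquad ht_1=t_1\psi_1(h)\quad(h\in H),
\end{equation}
together with $zt_1=t_0y$.

Let $G_2$ be the group generated by the free product of $G_1$ and $L$ and by
$t_0,t_1$, subject to \eqref{eq:groups}. By Proposition~\ref{step1}(1), we can
enumerate the pairs of words representing elements of $\Sigma$. By
Theorem~\ref{higman}, we can compute their images in $L_0$. Hence the
relations \eqref{eq:groups} can be enumerated, and $G_2$ is recursively
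presented.

Using Proposition~\ref{step1}(3), and eliminating $y=t_0^{-1}zt_1$, we see
that $N_2$ is generated by $G_2$ and $z$ subject to $z^2=azb$, the relations
$zh=\theta(h)z$ for $h\in H$, and the relations
\begin{equation} \label{eq:last}
z\,(t_1lt_1^{-1})=(t_0\pi(l)t_0^{-1})\,z \qquad (l\in L).
\end{equation}
By \eqref{eq:intertwine} and \eqref{eq:groups}, the relation $zh=\theta(h)z$
is the case $l=\psi_1(h)$ of \eqref{eq:last}, and so may be omitted. All the
relations \eqref{eq:last} follow from those in which $l$ belongs to a finite
generating set of $L$. This gives a presentation of the required form.
\end{proof}

The only remaining obstacle to finite presentability lies in the group of
units, and we can now prove our main result.

\begin{thm} \label{main}
Let $C\in\K$ have a recursive presentation with recognisable units. Then there
are a finitely presented group $G$ and elements
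$a,b,h_1,\dots,h_m,k_1,\dots,k_m$ of $G$ such that the finitely presented
monoid
$$ N=\langle G,z\mid z^2=azb,\ \ zh_r=k_rz\ \ (1\leq r\leq m)\rangle$$
belongs to $\K$ and contains a copy of $C$. Moreover, every non-unit of $C$
lies in $GzG$.
\end{thm}
\begin{proof}
If $C$ is a group, we replace it by its direct product with a free monogenic
monoid. Thus we may assume that $C$ has a non-unit $z$, and form $N_1$ and
$N_2$ as above. Since $z$ occurs on both sides of each relation in
Proposition~\ref{step2}, the group $G_2$ embeds in $N_2$ as its group of
units.

By Theorem~\ref{higman}, there is an embedding $\iota$ of $G_2$ in a finitely
presented group $F$. The inclusion of $G_2$ in $N_2$ and the map $\iota$ are
proper functors from the linear category $G_2$ to the free product of $N_2$
and $F$. Let $N$ be the corresponding HNN extension, with stable letter $t$.
By the results of Section~\ref{hnn}, $N$ belongs to $\K$ and contains $N_2$,
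and hence $C$.

The new relations are $g=t\iota(g)t^{-1}$ for $g\in G_2$. Use these to
eliminate the elements of $G_2$ from the presentation. The relations of $G_2$
become consequences of those of $F$, and we are left with the stated
presentation, where $G$ is the free product of $F$ and the infinite cyclic
group on $t$. The last assertion follows from Proposition~\ref{step1}(2).
\end{proof}

A finitely generated, recursively presented monoid in $\K$ has recognisable
units. In view of the remarks on submonoids in the previous subsection, we
have the analogue of Higman's theorem.

\begin{cor} \label{higmanK}
A finitely generated monoid embeds in a finitely presented right cancellative
\textup{[}respectively left cancellative, cancellative\textup{]} monoid if and
only if it is recursively presented and right cancellative
\textup{[}respectively left cancellative, cancellative\textup{]}.
\end{cor}

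The two-sided statement also holds for semigroups. Indeed, adjoining an
identity to a cancellative semigroup which lacks one gives a cancellative
monoid, and a finitely presented monoid is finitely presented as a semigroup.
We have made no attempt to control the word problem of $N$, and we do not know
whether it can be taken to be solvable when that of $C$ is.

\section{Universal monoids} \label{universal}

For groups, Theorem~\ref{higman} applies to the free product of all the
finitely presented groups, and so yields a finitely presented group which
contains them all. In Theorem~\ref{main}, on the other hand, we had to assume
that units are recognisable. We now show that this reflects a real difference
between groups and the monoids in $\K$.

The identity is the only idempotent of a right cancellative monoid, so that
every embedding between monoids in $\K$ preserves the identity, and hence
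preserves units. A non-unit may become a unit, but the next lemma shows that
this can be prevented. We use Malcev's example \cite{malcev} of a finitely
presented cancellative monoid $M_0$ which does not embed in a group.

\begin{lem} \label{rigid}
Let $C\in\K$ be finitely generated and recursively presented. Then $C$ embeds
in a finitely presented monoid $N\in\K$ such that, whenever $N$ is embedded in
a monoid $W\in\K$, the non-units of $C$ are non-units of $W$.
\end{lem}
\begin{proof}
Apply Theorem~\ref{main} to $C\times M_0$, so that
$C\times M_0\subseteq G\cup GzG$. If some non-unit of $C$ is a unit of $W$,
then so is $z$, and hence so is every element of $C\times M_0$. But then $M_0$
embeds in the group of units of $W$, a contradiction.
\end{proof}

The proof of the following theorem is in the spirit of the arguments which
show that no group with solvable word problem contains all the finitely
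presented groups with solvable word problem (see \cite{br}).

\begin{thm} \label{nouniversal}
No finitely generated, recursively presented monoid in $\K$ contains a copy of
every finitely presented monoid in $\K$. In particular, $\K$ has no universal
finitely presented member.
\end{thm}
\begin{proof}
Suppose that $W$ is such a monoid. By the Novikov--Boone theorem, there is a
finitely presented group $\Gamma_0$ with unsolvable word problem. Let $\Gamma$
be the free product of $\Gamma_0$ with an infinite cyclic group on $s$, and
fix a finite monoid presentation of $\Gamma$. For a word $w$ in the generators
of $\Gamma_0$, put $\widehat w=wsw^{-1}s^{-1}$. Then $\widehat w=1$ in
$\Gamma$ if $w=1$ in $\Gamma_0$, and otherwise $\widehat w$ has infinite
order.

Consider the finite system of equations $E_w$ whose unknowns are the
generators of $\Gamma$ and two further letters $x$ and $p$, and which consists
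of the defining relations of $\Gamma$ together with
$$ xp=p\,\widehat w.$$
We claim that $E_w$ has a solution in $W$ with $x$ a non-unit if and only if
$w\neq1$ in $\Gamma_0$.

If $w=1$, then any solution satisfies $xp=p$, and so $x=1$ by right
cancellation.

Suppose that $w\neq1$. In the free product of $\Gamma$ with an infinite cyclic
group on $p$, put $x=p\widehat wp^{-1}$, and let $C$ be the submonoid
generated by $\Gamma$, $p$ and $x$. Then $C$ is finitely generated,
recursively presented and cancellative, and it contains a solution of $E_w$.
We show that $x$ is a non-unit of $C$. If $x^{-1}\in C$, then, by considering
exponent sums in $p$, we see that $x^{-1}$ lies in the submonoid generated by
$\Gamma$ and $x$. However, the subgroup generated by $\Gamma$ and $x$ is the
free product of $\Gamma$ and the infinite cyclic group on $x$. Its retraction
onto the second factor takes this submonoid to the non-negative powers of $x$,
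which is a contradiction.

Now let $N$ be the finitely presented monoid obtained from $C$ by
Lemma~\ref{rigid}. By assumption $N$ embeds in $W$, and we obtain a solution
of $E_w$ in $W$ with $x$ a non-unit. This proves the claim.

Since $W$ is finitely generated and recursively presented, equality of words
in $W$ is recursively enumerable, and we can decide whether a word represents
a unit. By searching through tuples of words, we can therefore enumerate those
$w$ for which $E_w$ has a solution with $x$ a non-unit. By the claim, these
are the words which do not represent the identity of $\Gamma_0$. The words
which do represent it can also be enumerated, so $\Gamma_0$ has solvable word
problem, a contradiction.
\end{proof}

It follows that the hypothesis on units cannot be omitted from
Theorem~\ref{main}.

\begin{cor}
There is a countable monoid in $\K$ which has a recursive presentation but
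embeds in no finitely presented monoid in $\K$.
\end{cor}
\begin{proof}
List the finite monoid presentations, and let $D_n$ be the greatest quotient
in $\K$ of the monoid defined by the $n$th of them. The equations between
words which hold in $D_n$ are obtained by closing the given relations under
the rules for a congruence and the appropriate cancellation laws. They can
therefore be enumerated, uniformly in $n$. Hence the free product $D$ of the
$D_n$ has a recursive presentation. It belongs to $\K$ and contains every
finitely presented monoid in $\K$, so the result follows from
Theorem~\ref{nouniversal}.
\end{proof}

\section{Right units of inverse monoids} \label{inverse}

An element $s$ of an inverse monoid is a \textit{right unit} if $ss^{-1}=1$.
The right units form a right cancellative submonoid. An inverse monoid
presentation is \textit{special} if all its relations have the form $w=1$, and
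by a finitely presented special inverse monoid we mean one given by a finite
presentation of this kind.

For a right cancellative monoid $N$ and $c\in N$, the map
$\rho_c:x\mapsto xc$ is an injection of $N$ into itself. The \textit{inverse
hull} $IH(N)$ is the inverse monoid of partial permutations of $N$ generated
by these maps, composed from left to right. The map $c\mapsto\rho_c$ embeds
$N$ in the right units of $IH(N)$ (see \cite{cp61} or \cite[Section~2]{fk}).

In the next theorem, the implication from (2) to (3) is due to Dolinka and
Gray \cite{dg1}, and we include the short argument. The new part is that (1)
implies the other conditions.

\begin{thm}
The following are equivalent for a finitely generated monoid $C$:
\begin{enumerate}
\item[(1)] $C$ is right cancellative and recursively presented;
\item[(2)] $C$ embeds in a finitely presented right cancellative monoid;
\item[(3)] $C$ embeds in the right units of a finitely presented special
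inverse monoid;
\item[(4)] $C$ embeds in the right units of a finitely presented inverse
monoid.
\end{enumerate}
\end{thm}
\begin{proof}
That (1) implies (2) is part of Corollary~\ref{higmanK}.

Suppose that $C$ embeds in the right cancellative monoid $N$ with finite
presentation $\langle A\mid u_i=v_i\ (1\leq i\leq n)\rangle$, and put
$$ I=\Inv\langle A\mid aa^{-1}=1\ \ (a\in A),\ \ u_iv_i^{-1}=1\ \
(1\leq i\leq n)\rangle.$$
In the natural partial order of $I$ we have $v_i=u_iv_i^{-1}v_i\leq u_i$.
Taking inverses in the relation gives $v_iu_i^{-1}=1$, so that also
$u_i\leq v_i$. Thus $u_i=v_i$ in $I$, and there is a natural homomorphism from
$N$ to the right units of $I$. The maps $\rho_a$ satisfy the relations of $I$,
so there is also a homomorphism from $I$ to $IH(N)$ taking $a$ to $\rho_a$.
The composite is the embedding $c\mapsto\rho_c$. Hence $N$ embeds in the right
units of $I$, and (3) holds.

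Clearly (3) implies (4). If (4) holds, then $C$ is right cancellative.
Equality of words in a finitely presented inverse monoid is recursively
enumerable, and so the finitely generated submonoid $C$ is recursively
presented. Thus (1) holds.
\end{proof}

The monoid of right units of a special inverse monoid is generated by the
prefixes of the defining relators (see \cite{imm} and \cite{dg1}). When the
presentation is finite, this monoid is therefore finitely generated, and it is
recursively presented by the theorem. Combining this with
Corollary~\ref{higmanK} and Theorem~\ref{nouniversal} gives our last result.

\begin{cor}
The monoid of right units of any finitely presented special inverse monoid
embeds in a finitely presented right cancellative monoid. No such monoid of
right units contains a copy of every finitely presented right cancellative
monoid.
\end{cor}

\end{document}
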